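\documentclass[a4paper,10pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-plain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\dz{\,dz}
\def\dx{\,dx}
\def\V{{\boldsymbol V}}
\def\vv{{\mathbf v}}
\def\cc{{\mathbf c}}
\def\A{{\mathcal A}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\begin{document}
\title[A short proof of global Calder\'on \& Zygmund estimates]{A short proof of the global Calder\'on \& Zygmund theorem for nonlinear parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B\"ogelein's theorem that, for asymptotically $p$-Laplacian parabolic systems with VMO coefficients in $C^1$ domains,
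\[
 F,Dg\in L^q,\quad f,\partial_tg\in L^{\frac{q(n+2)}{p(n+2)-n}}
 \quad\Longrightarrow\quad Du\in L^q
\]
up to the lateral boundary, for all $q>p>\frac{2n}{n+2}$ and with the same quantitative estimate. The only regularity result we use is the interior gradient bound for the homogeneous $p$-Laplacian system. A logarithmic cut-off function and Hardy's inequality replace the Gehring type higher integrability theory, and one comparison replaces two. The argument also gives the abstract version of the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns gradient estimates, up to the lateral boundary, for parabolic systems modelled on
\[
 \partial_tu-\Div(|Du|^{p-2}Du)=\Div(|F|^{p-2}F).
\]
The aim is to pass from $F\in L^q$ to $Du\in L^q$ for every $q>p$. In the stationary case this was done by Iwaniec \cite{Iw} for equations and by DiBenedetto \& Manfredi \cite{DM} for systems. Kinnunen \& Zhou \cite{KZ} admitted VMO coefficients, and Caffarelli \& Peral \cite{CP} developed a general perturbation method. The parabolic system is not homogeneous unless $p=2$. Acerbi \& Mingione \cite{AM} overcame this in the interior by an exit time argument on the intrinsic cylinders of DiBenedetto \& Friedman \cite{DF}. The boundary result, which we prove again here, is due to B\"ogelein \cite{Bo}.

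\begin{theorem-plain}
Let $\frac{2n}{n+2}<p<q$, let $\Omega$ be a bounded $C^1$ domain and $\Omega_T:=\Omega\times(0,T)$. Let $\cc\colon\Omega_T\to[\nu,L]$, $\nu>0$, be measurable and VMO in $x$. If $u$ is a weak solution of
\[
 \partial_tu-\Div\big(\cc(z)|Du|^{p-2}Du\big)=\Div(|F|^{p-2}F)+f\quad\text{in }\Omega_T
\]
with Cauchy-Dirichlet datum $g$, and if $F,Dg\in L^q(\Omega_T)$ and $f,\partial_tg\in L^{\frac{q(n+2)}{p(n+2)-n}}(\Omega_T)$, then $Du\in L^q(\Omega\times(T_o,T))$ for every $T_o\in(0,T)$, and \eqref{CZ} holds.
\end{theorem-plain}

The proof in \cite{Bo} rests on two regularity theories. One is the gradient bound for the frozen system. The other is the higher integrability theory of Kinnunen \& Lewis \cite{KL}, with its boundary version \cite{BP}. It is needed because $\cc$ is close to its mean value only in an integral sense, and an intermediate comparison problem is introduced in order to apply it. The same two-step scheme is used by Andrade, B\"ogelein, Duzaar \& Moring \cite{ABDM}, who lower the exponent of $f$ in the interior. Higher integrability also enters the compactness proof of Nguyen \cite{Ng}. Chen, Nguyen \& Zhao \cite{CNZ}, who reach $p\le\frac{2n}{n+2}$, compare with the frozen system directly, but estimate the oscillation of $\cc$ against a power of $|Du|$ larger than $p$. For further global results see \cite{BK,BOW,BOR}. Bul\'i\v cek, Byun, Kaplick\'y, Oh \& Schwarzacher \cite{BBKOS} gave a shorter proof, valid in Reifenberg domains, for monotone vector fields asymptotic to $|\xi|^{p-2}\xi$. It does not cover a variable coefficient $\cc$.

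Our proof is simpler in three respects. It uses no higher integrability or reverse H\"older inequality, and so needs no intermediate comparison problem. It uses only plain monotonicity, so that the comparison estimate is the same for $p<2$ and $p\ge2$. Finally, it ends by summing a linear recursion, without a truncation of $Du$ or an iteration lemma.

Several ingredients are borrowed. The exit time argument is from \cite{AM}, and the weight attached to $f$ is from \cite{Bo}. As in \cite{BBKOS}, we move the boundary datum and the asymptotic error to the right-hand side. Geometric sequences of levels appear in \cite{CP}, and shrinking the domain from one level to the next goes back to De Giorgi. Byun \& Wang \cite{BW} let the oscillation of the coefficients act on the regular comparison map, in a compactness argument for linear elliptic equations. Logarithmic cut-off functions are classical, but we are not aware of an earlier use of them as in Lemma~\ref{lem:comp}.

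\section{Statement of the results}\label{sec:results}

Throughout, $n\ge2$, $N\ge1$, $\frac{2n}{n+2}<p<q<\infty$, and $\Omega\subset\R^n$ is a bounded $C^1$ domain. We put
\[
 m:=\frac{p(n+2)}{p(n+2)-n},\qquad
 \vartheta:=\frac{p}{p(n+1)-n},\qquad
 d:=\begin{cases}\frac p2,&p\ge2,\\[2pt] \frac{2p}{p(n+2)-2n},&p<2,\end{cases}
\]
and $d_{CZ}:=d-\frac pq(d-1)\ge1$. We consider the problem
\begin{equation}\label{CD}
 \left\{\begin{array}{cl}
 \partial_tu-\Div a(z,u,Du)=\Div(|F|^{p-2}F)+f&\text{in }\Omega_T,\\[3pt]
 u=g&\text{on }\partial_{\mathcal P}\Omega_T,
 \end{array}\right.
\end{equation}
with
\begin{equation}\label{data}
 F,Dg\in L^q(\Omega_T,\R^{Nn}),\qquad f,\partial_tg\in L^{mq/p}(\Omega_T,\R^N).
\end{equation}
A weak solution is a map $u\in C^0([0,T];L^2(\Omega,\R^N))\cap L^p(0,T;W^{1,p}(\Omega,\R^N))$ which solves the system in the sense of distributions, has initial values $g(\cdot,0)$, and satisfies $(u-g)(\cdot,t)\in W_0^{1,p}(\Omega,\R^N)$ for a.e.\ $t$. The Carath\'eodory field $a$ is only required to be asymptotic to a field $b$. As in \cite[Remark 2.2]{Bo}, this means
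\begin{equation}\label{asy}
 |a(z,u,\xi)-b(z,u,\xi)|\le\omega(|\xi|)(1+|\xi|)^{p-1}
\end{equation}
with a bounded function $\omega$ such that $\omega(s)\to0$ as $s\to\infty$. Further notation is collected in Section~\ref{sec:notation}.

\subsection{Systems asymptotic to the $p$-Laplacian}
Let
\begin{equation}\label{plap}
 b(z,u,\xi)=\cc(z)|\xi|^{p-2}\xi,\qquad 0<\nu\le\cc\le L,
\end{equation}
where $\cc$ is measurable and
\begin{equation}\label{VMO-c}
 \V(\rho):=\sup\fint_E\big|\cc(x,t)-(\cc(\cdot,t))_E\big|\dx\to0\quad\text{as }\rho\downarrow0 .
\end{equation}
The supremum is over $t\in(0,T)$ and the sets $E=\Omega\cap B_r(x_o)$ with $x_o\in\Omega$, $r\le\rho$. The following is \cite[Theorem 2.3]{Bo}. For $a=b$ it is the theorem of the introduction.

\begin{theorem}\label{thm:1}
Let $u$ be a weak solution of \eqref{CD} and assume \eqref{data}--\eqref{VMO-c}. Then $Du\in L^q(\Omega\times(T_o,T))$ for every $T_o\in(0,T)$. There are $R_o=R_o(n,N,p,q,\nu,L,\V,\partial\Omega)>0$ and a constant $c$, depending also on $\omega$, such that for $z_o\in\overline\Omega\times(0,T]$ and $R\le R_o$ with $4R^2\le t_o$
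\begin{align}\label{CZ}
 \fint_{Q_R(z_o)\cap\Omega_T}|Du|^q\dz
 \le c\bigg[&\Big(\fint_{Q}|Du|^p\dz\Big)^{\frac qp}+\fint_Q(|Dg|+|F|)^q\dz\\
 &+R^{-(n+2)}\Big(\int_Q(|\partial_tg|+|f|)^{\frac{mq}{p}}\dz\Big)^{1+\vartheta}+1\bigg]^{d_{CZ}},\notag
\end{align}
where $Q:=Q_{2R}(z_o)\cap\Omega_T$. If $B_{2R}(x_o)\subset\Omega$, the terms containing $g$ and the dependence on $\partial\Omega$ can be omitted.
\end{theorem}

\subsection{The abstract setting}
We call a Carath\'eodory field $b$ \emph{admissible} if, with its other arguments suppressed,
\begin{equation}\label{adm}
 |b(\xi)|\le L(1+|\xi|)^{p-1},\quad
 \langle b(\xi),\xi\rangle\ge\nu|\xi|^p-L,\quad
 \langle b(\xi)-b(\zeta),\xi-\zeta\rangle\ge0 .
\end{equation}
With $\beta:=\min\{1,p-1\}$ and a modulus of continuity $\theta\le1$ we further require
\begin{equation}\label{cont}
 |b(z,u,\xi)-b(z,u_o,\zeta)|\le L(1+|\xi|+|\zeta|)^{p-1-\beta}|\xi-\zeta|^\beta+\theta(|u-u_o|)(1+|\xi|)^{p-1}
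\end{equation}
and, with the same supremum as in \eqref{VMO-c},
\begin{equation}\label{VMO}
 \V(\rho):=\sup\fint_E\vv_E\dx\to0,\qquad
 \vv_E(x,t):=\sup_{u,\xi}\frac{|b(x,t,u,\xi)-(b(\cdot,t,u,\xi))_E|}{(1+|\xi|)^{p-1}} .
\end{equation}
Note that $\vv_E\le2L$. After an adjustment of $\nu$ and $L$, these conditions follow from those of \cite[Section 2.2]{Bo}. They also hold, with $\theta=0$, under \eqref{plap} and \eqref{VMO-c}.

\begin{definition}[{\cite[Definition 2.9]{Bo}}]\label{def:chi}
Let $\chi>p$. An admissible field $b$, given for all $t\in\R$, is \emph{$\chi$-regular} if the following holds in every Cartesian coordinate system. Let $u_o\in\R^N$, $\rho\le1\le\lambda$ and $(x_o)_n\ge0$. Let $\Phi$ be a $C^1$-diffeomorphism on $\overline{B_\rho(x_o)}$ with $\Phi(B^+_\rho(x_o))\subset\Omega$. Then every weak solution of
\[
 \partial_tw=\Div\big(b(\Phi(\cdot),t,u_o,Dw)\big)_{B_\rho^+(x_o)}\quad\text{in }Q^+_{\rho,\lambda}(z_o)
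\]
which vanishes on $\{x_n=0\}$ satisfies
\begin{equation}\label{chi}
 \fint_{Q^+_{\rho,\lambda}(z_o)}|Dw|^p\dz\le\kappa\lambda^p
 \quad\Longrightarrow\quad
 \fint_{Q^+_{\rho/2,\lambda}(z_o)}|Dw|^\chi\dz\le H_b\lambda^\chi ,
\end{equation}
where $H_b$ depends only on $\kappa$ and a bound for $\|\Phi\|_{C^1}$.
\end{definition}

\begin{theorem}\label{thm:2}
Let $u$ be a weak solution of \eqref{CD}. Assume \eqref{data}, \eqref{asy} and \eqref{adm}--\eqref{VMO}, and let $b$ be $\chi$-regular with $\chi>q$. If $b$ does not depend on $u$, the conclusions of Theorem~\ref{thm:1} hold, with constants depending also on $\chi$ and $H_b$. If $b$ depends on $u$, then \eqref{CZ} holds provided that, in addition, $\theta(\osc_Qu)$ is below a positive threshold depending only on $n,N,p,q,\nu,L,\chi,H_b$. In particular, $Du\in L^q(\Omega\times(T_o,T))$ if $u$ is continuous on $\overline\Omega\times(0,T]$.
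\end{theorem}

This is \cite[Theorem 2.10]{Bo}, from which the remaining theorems of \cite{Bo} are derived. We have made explicit three conventions that are tacit there: coordinates may be rotated, the cylinders in Definition~\ref{def:chi} may lie anywhere in time, and continuity of $u$ is meant up to the boundary points under consideration.

We close the section with the idea of the proof. On an exit cylinder we compare $u$ with the solution $w$ of the frozen system having the same boundary values. The oscillation of $b$ produces the error $\int\vv|Dw|^p$, where $\vv$ is bounded and small in $L^1$. This is small away from the parabolic boundary, where $Dw$ is bounded. Near the initial time it is small if that time is well chosen. The lateral layer is removed by a cut-off function $\eta$ whose gradient is a \emph{small} multiple of the inverse distance to the boundary. By Hardy's inequality, the cost of $\eta$ is then a small multiple of the energy.

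\section{Preliminaries}

\subsection{Notation}\label{sec:notation}
For $z_o=(x_o,t_o)$ we write
\[
 Q_{\rho,\lambda}(z_o):=B_\rho(x_o)\times(t_o-\lambda^{2-p}\rho^2,\,t_o+\lambda^{2-p}\rho^2),
\]
and $kQ_{\rho,\lambda}:=Q_{k\rho,\lambda}$, $Q_\rho:=Q_{\rho,1}$. The center is omitted if it is $0$. For fixed $\lambda$ these cylinders are the balls of the metric $\max\{|x-y|,\lambda^{\frac{p-2}2}|t-s|^{\frac12}\}$. A superscript $+$ denotes intersection with $\{x_n>0\}$, and $(\cdot)_E$ is the mean over $E$ with respect to $x$. Admissibility is preserved under such means. By $\|\cdot\|_r$ we denote the $L^r$-norm on the set under consideration, and $r'$ is the conjugate exponent, so that $m'=\frac{p(n+2)}n$. Weak solutions of homogeneous systems belong to $C^0(L^2)\cap L^p(W^{1,p})$.

We prove both theorems together, putting $\chi:=q+1$ in the case of Theorem~\ref{thm:1}. Constants $c$ depend on $n,N,p,q,\nu,L,\chi$, in Theorem~\ref{thm:2} also on $H_b$, and on other quantities only where indicated.

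\subsection{Auxiliary tools}
Let $b$ be admissible and $P:=\langle b(\xi)-b(\zeta),\xi-\zeta\rangle\ge0$. Young's inequality gives $P\ge\frac\nu2|\xi|^p-c(1+|\zeta|)^p$. So either $|\xi|^p\le cP$ or $|\xi|\le c(1+|\zeta|)$. Hence there is $c_1\ge1$ with
\begin{equation}\label{alg}
 |\xi|^p\,\one_{\{|\xi|>c_1K\}}\le c_1P+c_1|\zeta|^p\,\one_{\{|\zeta|>K\}}\qquad\text{for all }K\ge1 .
\end{equation}
We shall use Hardy's inequality
\begin{equation}\label{hardy}
 \int_{B_2}\frac{|v|^p}{(2-|x|)^p}\dx\le c\int_{B_2}|Dv|^p\dx,\qquad v\in W^{1,p}_0(B_2),
\end{equation}
and the parabolic Sobolev inequality \cite[Chapter I, Proposition 3.1]{Di}
\begin{equation}\label{sob}
 \|v\|_{m'}^{m'}\le c\,\|Dv\|_p^p\,\sup_t\|v(t)\|_2^{2p/n},\qquad v\in L^\infty(L^2)\cap L^p(W_0^{1,p}).
\end{equation}
Since $p>\frac{2n}{n+2}$, the space $W^{1,p}$ of a bounded convex set embeds into $L^{m'}\subset L^2$.

We also need the classical existence theorem for monotone operators \cite[Chapter 2]{Li}, \cite[Chapter III]{Sh}. Let $V=W_0^{1,p}\subset L^2\subset V'$. Let $\mathsf A(t)\colon V\to V'$ be continuous, monotone and measurable in $t$, with $\|\mathsf A(t)v\|\le c\|v\|^{p-1}+k_1(t)$ and $\langle\mathsf A(t)v,v\rangle\ge\frac1c\|v\|^p-k_2(t)$, where $k_1\in L^{p'}$, $k_2\in L^1$. Then, for any right-hand side in $L^{p'}(V')$, the Cauchy problem for $\partial_t+\mathsf A(t)$ with zero initial value has a solution in $L^p(V)\cap C^0(L^2)$.

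\begin{lemma}\label{lem:w}
Let $O\subset B_2$ be open and convex, $I=(t_1,t_2)\subset(-4,4)$, and let $\bar b(t,\xi)$ be admissible. Suppose that $u\in C^0(\bar I;L^2(O))\cap L^p(I;W^{1,p}(O))$, $\partial_tu\in L^{p'}(I;W^{-1,p'}(O))$ and
\[
 \partial_tu=\Div\A+f,\qquad\|Du\|_p+\|\A\|_{p'}+\|f\|_m\le\kappa .
\]
Then $\partial_tw=\Div\bar b(t,Dw)$ has a weak solution in $O\times I$ such that $v:=u-w$ vanishes on the parabolic boundary, and $\|Dw\|_p+\|v\|_{m'}\le c(\kappa)$. For $s\in\bar I$, $O_s:=O\times(t_1,s)$ and every Lipschitz function $\eta=\eta(x)\ge0$ we have
\begin{align}
 \int_{O_s}\big\langle\A-\bar b(t,Dw),D(\eta v)\big\rangle\dz&\le\int_{O_s}f\cdot\eta v\dz,\label{test}\\
 \int_{O_s}|Dw|^p\dz&\le c\int_{O_s}\big(1+|Du|^p+|\A|^{p'}\big)\dz+c(\kappa)\|f\|_m .\label{energy}
\end{align}
\end{lemma}

\begin{proof}
The existence theorem, with $\mathsf A(t)v=\Div\bar b(t,Du-Dv)$ and right-hand side $\partial_tu$, provides $v$. Testing its equation with $\eta v$ gives
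\[
 \frac12\int_O\eta|v(\cdot,s)|^2\dx+\int_{O_s}\big\langle\A-\bar b(t,Dw),D(\eta v)\big\rangle\dz=\int_{O_s}f\cdot\eta v\dz,
\]
and hence \eqref{test}. For $\eta=1$, \eqref{adm} and Young's inequality yield
\[
 \|v(s)\|_2^2+\int_{O_s}|Dw|^p\dz\le c\int_{O_s}\big(1+|Du|^p+|\A|^{p'}\big)\dz+c\|f\|_m\|v\|_{m'} .
\]
Let $e:=\sup_s\|v(s)\|_2^2+\|Dv\|_p^p$. By \eqref{sob}, $\|v\|_{m'}\le c\,e^{\frac{n+p}{p(n+2)}}$, and this exponent is less than $1$. Thus $e\le c(\kappa)$, and the remaining claims follow.
\end{proof}

\subsection{A priori estimates for the frozen system}\label{sec:apriori}
We work at unit scale. For $\alpha\ge0$ let
\[
 S:=B_2\cap\{x_n>-\alpha\},\qquad\Sigma:=B_2\cap\{x_n=-\alpha\},
\]
where $\Sigma$ may be empty. Let $\tau\in(0,1]$ and let $b(x,t,\xi)$ be admissible on $S\times(-4,\tau)$. We put $\bar b:=(b)_S$ and $\vv:=\vv_S$, and assume that
\begin{equation}\label{small}
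 \int_S\vv(x,t)\dx\le\delta\qquad\text{for }t\in(-4,\tau).
\end{equation}
Let $t_1\in[-3,-2]$ and let $w$ be a weak solution of $\partial_tw=\Div\bar b(t,Dw)$ in $S\times(t_1,\tau)$ with $w=0$ on $\Sigma$ and $\|Dw\|_p\le\kappa$. For $\sigma\in(0,1]$ we set
\[
 W_\sigma:=(S\cap B_{2-\sigma})\times(t_1+\sigma,\tau).
\]
The only regularity property of $w$ that we shall need is
\begin{equation}\label{tail}
 \int_{W_\sigma\cap\{|Dw|>K\}}|Dw|^p\dz\le c(\sigma,\kappa)\big(K^{p-\chi}+\delta\big)\qquad\text{for all }K\ge1 .
\end{equation}

For Theorem~\ref{thm:1} it comes from the gradient bound of DiBenedetto \& Friedman \cite{DF}, \cite[Chapter VIII, Section 5]{Di}. This states that a weak solution of $\partial_tw=\Div(|Dw|^{p-2}Dw)$ in $B_r\times(-r^2,0)$, $p>\frac{2n}{n+2}$, has $|Dw|\le C$ a.e.\ in $B_{r/2}\times(-r^2/4,0)$, where $C$ depends only on $n,N,p,r$ and a bound for $\|Dw\|_p$.

\begin{lemma}\label{lem:lip}
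If $b$ has the form \eqref{plap}, then $|Dw|\le c(\sigma,\kappa)$ a.e.\ in $W_\sigma$. In particular, \eqref{tail} holds.
\end{lemma}

\begin{proof}
The odd reflection of $w$ across $\{x_n=-\alpha\}$ solves the same system in $B_2\times(t_1,\tau)$, with at most twice the energy. The bi-Lipschitz change of time $t\mapsto\int_{t_1}^t(\cc(\cdot,s))_S\,ds$ turns the coefficient into $1$. Now apply the gradient bound with $r=\sigma\min\{1,\nu\}$.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:2}.

\begin{lemma}\label{lem:chi}
Let $b$ be admissible on $S\times\R$. Suppose that, whenever $x_*\in S$ and $B_r(x_*)\subset B_2$, the implication \eqref{chi} with $\lambda=1$ holds on $Q_r(z_*)\cap(S\times\R)$ for the weak solutions, vanishing on $\Sigma$, of the system with field $(b)_{S\cap B_r(x_*)}$. Then \eqref{tail} holds.
\end{lemma}

\begin{proof}
Continue $w$ past $t=\tau$ by even reflection in time. Then $\partial_tw=\Div\A$, where $\A$ is the odd continuation of $\bar b(t,Dw)$. Let $z_*\in W_\sigma$, $r:=\sigma/2$, $O:=S\cap B_r(x_*)$ and $b_*:=(b)_O$. Apply Lemma~\ref{lem:w} to $w$ on $O\times(t_*-r^2,t_*+r^2)$ with the field $b_*$, and call the resulting solution $w_*$. By hypothesis, the $L^\chi$-norm of $Dw_*$ on $Q_*:=Q_{r/2}(z_*)\cap(S\times\R)$ is at most $c(\sigma,\kappa)$.

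For $t<\tau$, \eqref{small} gives $|b_*-\bar b|\le c(\sigma)\delta(1+|\xi|)^{p-1}$. So \eqref{test}, with $\eta=1$ and $s=\min\{\tau,t_*+r^2\}$, yields
\[
 \int_{O_s}\big\langle b_*(t,Dw)-b_*(t,Dw_*),Dw-Dw_*\big\rangle\dz\le c(\sigma,\kappa)\,\delta .
\]
By \eqref{alg}, the integral of $|Dw|^p$ over $Q_*\cap\{t<\tau,\ |Dw|>c_1K\}$ is at most $c(\sigma,\kappa)(\delta+K^{p-\chi})$. Since $c(\sigma)$ sets $Q_*$ cover $W_\sigma$, we obtain \eqref{tail} for $K\ge c_1$. For $K<c_1$ it is trivial.
\end{proof}

\section{Proof of the Calder\'on \& Zygmund estimates}

It suffices to prove \eqref{CZ}, since finitely many of the cylinders $Q_R(z_o)$ cover $\overline\Omega\times[T_o,T]$. The proof involves a parameter $\delta\in(0,1)$, which is fixed in Section~\ref{sec:end}.

\subsection{Reduction to a model problem}
Let $\delta_1\in(0,\frac18]$ and $R\le R_o\le1$. If $B_{2R}(x_o)\subset\Omega$, we choose coordinates in which this ball lies in $\{x_n>0\}$, and put $\gamma:=0$ and $g:=0$. Otherwise, for $R_o$ small in terms of $\delta_1$ and $\partial\Omega$, there are Cartesian coordinates in which
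\[
 \Omega\cap B_{2R}(x_o)=\{x_n>\gamma(x')\}\cap B_{2R}(x_o),\qquad\gamma\in C^1(\R^{n-1}),\quad|D\gamma|\le\delta_1 .
\]
In both cases we may take $|x_o|\le2R$. The map $\Phi(y):=(y',y_n+\gamma(y'))$ preserves volume, and $\Phi$ and $\Phi^{-1}$ are $\frac98$-Lipschitz. We put
\[
 \mathfrak z:=(\Phi^{-1}(x_o),t_o),\qquad U:=Q^+_{7R/4}(\mathfrak z)\cap\{t<T\}.
\]
Under $(y,t)\mapsto(\Phi(y),t)$, the set $U$ is mapped into $Q=Q_{2R}(z_o)\cap\Omega_T$, and the image of $U\cap Q_{5R/4}(\mathfrak z)$ contains $Q_R(z_o)\cap\Omega_T$.

Let $u_o$ be a value of $u$ in $Q$. Evaluating the original functions at $(\Phi(y),t)$, we define $\hat u:=u-g$, $\hat f:=f-\partial_tg$ and $\hat b(y,t,\xi):=b(\Phi(y),t,u_o,\xi)$. Then
\begin{equation}\label{model}
 \partial_t\hat u=\Div\big(\hat b(\cdot,D\hat u)+G\big)+\hat f\quad\text{in }U,\qquad\hat u=0\quad\text{on }\{y_n=0\},
\end{equation}
where, with $\Psi:=(D\Phi)^{-1}$,
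\[
 G:=\big[a(\cdot,u,Du)+|F|^{p-2}F\big]\Psi^t-b(\cdot,u_o,D\hat u),\qquad Du=D\hat u\,\Psi+Dg .
\]
Since $|\Psi-\mathbb I|\le\delta_1$, we have
\begin{align*}
 |G|\le{}&2|a(\cdot,u,Du)-b(\cdot,u,Du)|+2|F|^{p-1}\\
 &+\delta_1|b(\cdot,u,Du)|+|b(\cdot,u,Du)-b(\cdot,u_o,D\hat u)| .
\end{align*}
Let $h:=C(1+|F|+|Dg|)$ with $C=C(p,\delta_1,\omega)$ large, and $Y:=|D\hat u|+h$. Then $|Du-D\hat u|\le\delta_1Y$. By \eqref{asy}, \eqref{adm} and \eqref{cont}, each of the four terms is at most $c(\delta_1^\beta+\theta(\osc_Qu))Y^{p-1}$. So, if $\delta_1$ and $\theta(\osc_Qu)$ are small in terms of $\delta$,
\begin{equation}\label{G}
 |G|\le\delta\big(|D\hat u|^p+h^p\big)^{1/p'} .
\end{equation}

For $E\subset E'$ we have $\vv_E\le\vv_{E'}+(\vv_{E'})_E$. We apply this with $E=\Phi(B_r^+(y))$ and $E'=\Omega\cap B_{2r}(\Phi(y))$, and write $\hat\vv$ for the quantity in \eqref{VMO} formed with $\hat b$. After decreasing $R_o$ we obtain, for $t\in(0,T)$,
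\begin{equation}\label{vhat}
 \fint_{B_r^+(y)}\hat\vv_{B^+_r(y)}\dx\le2^{n+2}\V(R)\le\delta
\end{equation}
whenever $y_n>0$, $r\le R/2$ and $B_r(y)\subset B_{7R/4}(\Phi^{-1}(x_o))$.

From now on we drop the hats. On $U$ we define
\[
 Z:=h^p+\delta^{-m(1+\vartheta)}\Big(\int_U|f|^m\dz\Big)^{\vartheta}|f|^m,\qquad H:=|Du|^p+Z,
\]
and we extend $Du$, $Z$ and $H$ by zero. Finally, let $X:=1+|Q_R|^{-1}\int H\dz$.

\begin{proposition}\label{prop}
If $\delta$ is small enough, then \eqref{model}--\eqref{vhat} imply
\[
 \frac1{|Q_R|}\int_{Q_{5R/4}(\mathfrak z)}|Du|^q\dz\le c\,X^{\frac qpd_{CZ}}+\frac c{|Q_R|}\int Z^{\frac qp}\dz .
\]
\end{proposition}

This gives both theorems. Indeed, $|U|\le c|Q_R|\le c$, so H\"older's inequality yields
\begin{align*}
 X^{\frac qp}&\le c+c\Big(\frac1{|Q_R|}\int|Du|^p\dz\Big)^{\frac qp}+\frac c{|Q_R|}\int Z^{\frac qp}\dz,\\
 \int Z^{\frac qp}\dz&\le c\int_Uh^q\dz+c(\delta)\Big(\int_U|f|^{\frac{mq}p}\dz\Big)^{1+\vartheta}.
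\end{align*}
The sets $Q_R(z_o)\cap\Omega_T$ and $Q$ have measure comparable to $|Q_R|$, and $d_{CZ}\ge1$. Returning to the original variables, we obtain \eqref{CZ}. It remains to prove the proposition.

\subsection{Exit cylinders}
For $\lambda\ge1$ and $r>0$ we set
\[
 \ell(\lambda):=R\big(X\lambda^{-p/d}\big)^{\frac1{n+2}},\qquad
 \phi(\lambda,r):=\int_{Q_r(\mathfrak z)\cap\{H>\lambda^p/2\}}H\dz .
\]
Fix $\lambda$ and $r$ with
\begin{equation}\label{range}
 \lambda\ge1,\qquad\tfrac54R\le r\le\tfrac74R-10\ell(\lambda).
\end{equation}
For a.e.\ $z\in Q_r(\mathfrak z)$ with $H(z)>\lambda^p$, the mean of $H$ over $Q_{\rho,\lambda}(z)$ tends to $H(z)$ as $\rho\downarrow0$ and to $0$ as $\rho\to\infty$. So there is a largest $\rho$ for which it equals $\lambda^p$. For this radius $\rho^{n+2}\lambda^2\le XR^{n+2}$. By the definition of $d$, this means
\[
 \rho\max\{1,\lambda^{\frac{2-p}2}\}\le\ell(\lambda).
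\]
Vitali's covering lemma selects disjoint cylinders $Q^i=Q_{\rho_i,\lambda}(z_i)$ of this kind, with $z_i\in U$, such that the $5Q^i$ cover almost all of $Q_r(\mathfrak z)\cap\{H>\lambda^p\}$. They satisfy
\begin{equation}\label{exit}
 \fint_{10Q^i}H\dz\le\lambda^p,\qquad10Q^i\subset Q_{r+10\ell(\lambda)}(\mathfrak z),\qquad10\rho_i\le\tfrac12R .
\end{equation}
In the identity $\lambda^p|Q^i|=\int_{Q^i}H\dz$, the set $\{H\le\lambda^p/2\}$ contributes at most one half. Therefore
\begin{equation}\label{measure}
 \lambda^p\sum_i|Q^i|\le2\phi\big(\lambda,r+10\ell(\lambda)\big).
\end{equation}

\subsection{The comparison estimate}
In this subsection we return to the unit scale and the notation of Section~\ref{sec:apriori}, with $b$ as in Lemma~\ref{lem:lip} or Lemma~\ref{lem:chi}.

\begin{lemma}\label{lem:comp}
There is a constant $c_2$ such that for every $\epsilon>0$ there is $\delta\in(0,1]$ with the following property. Assume \eqref{small}, and let $u\in L^p(-4,\tau;W^{1,p}(S))$ vanish on $\Sigma$ and satisfy
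\[
 \partial_tu=\Div\big(b(z,Du)+G\big)+f,\qquad\|Du\|_p^p\le|Q_2|,\qquad\|G\|_{p'}+\|f\|_m\le\delta
\]
in $S\times(-4,\tau)$. Then, with $W:=(S\cap B_1)\times(-1,\tau)$,
\[
 \int_{W\cap\{|Du|>A\}}|Du|^p\dz\le c_2A^{p-\chi}+\epsilon\qquad\text{for all }A\ge1 .
\]
\end{lemma}

\begin{proof}
Put $\A:=b(z,Du)+G$, and let a subscript $j$ denote mollification in time with a kernel supported in $[0,1/j]$. In $S\times(-3,\tau)$ the map $u_j$ solves the same system, with $f_j$ in place of $f$ and $\A_j-b(z,Du_j)$ in place of $G$. The latter converges to $G$ in $L^{p'}$. By Fatou's lemma we may therefore assume, at the cost of doubling $\delta$, that $u$ is smooth in $t\in[-3,\tau]$ with values in $W^{1,p}(S)$. Then Lemma~\ref{lem:w} is applicable.

\emph{The initial time.} Let $\sigma=1/k$ with an integer $k\ge2$. Among the $k$ equal subintervals of $(-3,-2)$ there is one, $J=(t_1,t_1+\sigma)$, with
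\[
 \int_{S\times J}\big(1+|Du|^p+|\A|^{p'}\big)\dz\le c\,\sigma .
\]
Let $w$ and $v=u-w$ be given by Lemma~\ref{lem:w} on $S\times(t_1,\tau)$, with the field $\bar b$. Norms and integrals now refer to this cylinder. We have
\begin{equation}\label{layer}
 \|Dw\|_p+\|Dv\|_p+\|v\|_{m'}\le c,\qquad\int_{S\times J}|Dw|^p\dz\le c(\sigma+\delta),
\end{equation}
the second bound by \eqref{energy}. In particular, \eqref{tail} holds with a constant $\kappa$ independent of $\sigma$ and $\delta$.

\emph{The cut-off function.} Let $\eta=1$ on $B_1$, $\eta=0$ outside $B_{2-\sigma}$, and
\[
 \eta(x):=1-\frac{\log(2-|x|)}{\log\sigma}\qquad\text{for }1\le|x|\le2-\sigma .
\]
Then $0\le\eta\le1$ and $|D\eta|\le|\log\sigma|^{-1}(2-|x|)^{-1}$. Extending $v$ by zero to $B_2$, we infer from \eqref{hardy} that
\[
 \big\||v||D\eta|\big\|_p\le c\,|\log\sigma|^{-1}.
\]
Let $P:=\langle b(z,Du)-b(z,Dw),Dv\rangle\ge0$. In \eqref{test} we write $D(\eta v)=\eta Dv+v\otimes D\eta$ and use $|b(z,Dw)-\bar b(t,Dw)|\le\vv(1+|Dw|)^{p-1}$. This gives
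\begin{align*}
 \int\eta P\dz
 &\le\big\|\eta\vv(1+|Dw|)^{p-1}\big\|_{p'}\|Dv\|_p+\|\A-\bar b(t,Dw)\|_{p'}\big\||v||D\eta|\big\|_p\\
 &\qquad+\|G\|_{p'}\|Dv\|_p+\|f\|_m\|v\|_{m'}\\
 &\le c\Big(\int\eta\vv(1+|Dw|)^p\dz\Big)^{1/p'}+\frac c{|\log\sigma|}+c\,\delta .
\end{align*}
The last integrand vanishes a.e.\ outside $(S\times J)\cup W_\sigma$. On $S\times J$ we use \eqref{layer}. On $W_\sigma$ we use \eqref{small} where $|Dw|\le K$ and \eqref{tail} where $|Dw|>K$. As $\vv\le2L$, we find for every $K\ge1$ that
\[
 \int\eta\vv(1+|Dw|)^p\dz\le c(\sigma+\delta)+cK^p\delta+c(\sigma)\big(K^{p-\chi}+\delta\big).
\]
Choosing first $\sigma$ small, then $K$ large, and then $\delta$ small, we achieve $c_1\int\eta P\dz\le\epsilon/2$.

\emph{Conclusion.} We have $W\subset W_1$, and $\eta=1$ on $W_1$. For $A\ge c_1$ we apply \eqref{alg} at the level $A/c_1$, and \eqref{tail} on $W_1$:
\[
 \int_{W\cap\{|Du|>A\}}|Du|^p\dz\le\frac\epsilon2+c_1\int_{W_1\cap\{|Dw|>A/c_1\}}|Dw|^p\dz\le\frac\epsilon2+c\big(A^{p-\chi}+\delta\big).
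\]
Here $c$ does not depend on $\epsilon$, so the claim follows after decreasing $\delta$. For $A<c_1$ it is trivial.
\end{proof}

\subsection{Estimates on the exit cylinders}
Fix $i$, let $\rho:=5\rho_i$, and consider the map $(x,t)\mapsto(x_i+\rho x,\,t_i+\lambda^{2-p}\rho^2t)$ from $Q_2$ onto $10Q^i$. For suitable $\alpha$ and $\tau$ it sends $S\times(-4,\tau)$ into $10Q^i\cap U$, and $W$ onto $5Q^i\cap U$. Composing with this map, we put
\[
 \tilde u:=\frac u{\lambda\rho},\qquad\tilde b(\cdot,\xi):=\lambda^{1-p}b(\cdot,\lambda\xi),\qquad\tilde G:=\lambda^{1-p}G,\qquad\tilde f:=\rho\lambda^{1-p}f .
\]
These satisfy the system in Lemma~\ref{lem:comp}. Since $\lambda\ge1$, the field $\tilde b$ is admissible and, by \eqref{vhat}, satisfies \eqref{small} with $|B_2|\delta$ in place of $\delta$. In the case of Theorem~\ref{thm:1} it has the form \eqref{plap}. In the case of Theorem~\ref{thm:2}, the hypothesis of Lemma~\ref{lem:chi} is Definition~\ref{def:chi} after rescaling.

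By \eqref{exit} and \eqref{G}, $\|D\tilde u\|_p^p\le|Q_2|$ and $\|\tilde G\|_{p'}^{p'}\le|Q_2|\delta^{p'}$. Using $m(1+\vartheta)=(n+2)\vartheta$ and the definition of $Z$, we also get
\[
 \|\tilde f\|_m^{m(1+\vartheta)}\le\frac1{\rho^{n+2}\lambda^2}\Big(\int_{10Q^i\cap U}|f|^m\dz\Big)^{1+\vartheta}
 \le\frac{\delta^{m(1+\vartheta)}}{\rho^{n+2}\lambda^2}\int_{10Q^i}H\dz\le|Q_2|\delta^{m(1+\vartheta)} .
\]

Let $A\ge4$. If $\delta$ is small in terms of $A$, then Lemma~\ref{lem:comp} applies with $\epsilon=A^{p-\chi}$. We use it at the level $A/4$ and scale back:
\[
 \int_{5Q^i\cap\{|Du|>A\lambda/4\}}|Du|^p\dz\le cA^{p-\chi}\lambda^p|Q^i| .
\]
Where $H>(A\lambda)^p/2$, the larger of $|Du|^p$ and $Z$ is at least $H/2$ and exceeds $(A\lambda/4)^p\ge\lambda^p$. Summing over $i$ and using \eqref{measure}, we therefore obtain
\begin{equation}\label{level}
 \phi(A\lambda,r)\le c_3A^{p-\chi}\phi\big(\lambda,r+10\ell(\lambda)\big)+2\int_{\{Z>(A\lambda/4)^p\}}Z\dz
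\end{equation}
for all $\lambda$ and $r$ as in \eqref{range}. The constant $c_3$ is independent of $A$ and $\delta$.

\subsection{End of the proof}\label{sec:end}
Choose $A\ge4$ with $c_3A^{q-\chi}\le\frac12$. This fixes $\delta$, and with it $\delta_1$, $R_o$ and the threshold for $\theta(\osc_Qu)$. None of them depends on $\omega$. For $k\ge0$ let
\[
 \lambda_k:=c_4A^kX^{d/p},\qquad r_0:=\tfrac74R,\qquad r_{k+1}:=r_k-10\ell(\lambda_k).
\]
Since $\ell(\lambda_k)=R(c_4A^k)^{-\frac p{d(n+2)}}$ decays geometrically, we can fix $c_4=c_4(n,p)\ge1$ so that $r_k\ge\frac54R$ for all $k$. Then $(\lambda_k,r_{k+1})$ satisfies \eqref{range}. By \eqref{level}, the finite numbers $y_k:=\lambda_k^{q-p}\phi(\lambda_k,r_k)$ obey
\[
 y_{k+1}\le\frac12y_k+2\lambda_{k+1}^{q-p}\int_{\{Z>(\lambda_{k+1}/4)^p\}}Z\dz .
\]
The sum of $\lambda_k^{q-p}$ over all $k$ with $\lambda_k<4Z^{1/p}$ is at most $cZ^{\frac qp-1}$. Adding finitely many of these inequalities, absorbing, and passing to the limit, we get
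\[
 \sum_{k\ge0}y_k\le2y_0+c\int Z^{\frac qp}\dz .
\]
Pointwise we have
\[
 H^{\frac qp}\le\lambda_0^{q-p}H+\sum_{k\ge0}\lambda_{k+1}^{q-p}H\,\one_{\{H>\lambda_k^p\}} .
\]
Consequently,
\[
 \int_{Q_{5R/4}(\mathfrak z)}|Du|^q\dz\le\lambda_0^{q-p}\int H\dz+A^{q-p}\sum_{k\ge0}y_k
 \le c\,|Q_R|\,X^{1+\frac{d(q-p)}p}+c\int Z^{\frac qp}\dz .
\]
As $1+\frac{d(q-p)}p=\frac qpd_{CZ}$, this proves Proposition~\ref{prop}, and with it Theorems~\ref{thm:1} and~\ref{thm:2}.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AM} E.~Acerbi and G.~Mingione, Gradient estimates for a class of parabolic systems. {\em Duke Math. J.}, 136:285--320, 2007.

\bibitem{ABDM} P.~Andrade, V.~B\"ogelein, F.~Duzaar and K.~Moring, Calder\'on-Zygmund estimates for parabolic $p$-Laplacian systems with non-divergence form right-hand sides. arXiv:2604.21727, 2026.

\bibitem{Bo} V.~B\"ogelein, Global Calder\'on \& Zygmund theory for nonlinear parabolic systems. {\em Calc. Var. Partial Differential Equations}, 51:555--596, 2014. Numbering as in arXiv:1310.2752.

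\bibitem{BP} V.~B\"ogelein and M.~Parviainen, Self-improving property of nonlinear higher order parabolic systems near the boundary. {\em Nonlinear Differ. Equ. Appl.}, 17:21--54, 2010.

\bibitem{BBKOS} M.~Bul\'i\v cek, S.-S.~Byun, P.~Kaplick\'y, J.~Oh and S.~Schwarzacher, On global $L^q$ estimates for systems with $p$-growth in rough domains. arXiv:1810.09144, 2018.

\bibitem{BK} S.-S.~Byun and W.~Kim, Global Calder\'on-Zygmund estimate for $p$-Laplacian parabolic system. {\em Math. Ann.}, 383:77--118, 2022.

\bibitem{BOW} S.-S.~Byun, J.~Oh and L.~Wang, Global Calder\'on-Zygmund theory for asymptotically regular nonlinear elliptic and parabolic equations. {\em Int. Math. Res. Not.}, 2015(17):8289--8308, 2015.

\bibitem{BOR} S.-S.~Byun, J.~Ok and S.~Ryu, Global gradient estimates for general nonlinear parabolic equations in nonsmooth domains. {\em J. Differential Equations}, 254:4290--4326, 2013.

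\bibitem{BW} S.-S.~Byun and L.~Wang, Elliptic equations with BMO coefficients in Reifenberg domains. {\em Comm. Pure Appl. Math.}, 57:1283--1310, 2004.

\bibitem{CP} L.~Caffarelli and I.~Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form. {\em Comm. Pure Appl. Math.}, 51:1--21, 1998.

\bibitem{CNZ} K.~Chen, Q.-H.~Nguyen and N.~Zhao, Global Calder\'on-Zygmund theory for parabolic $p$-Laplacian system: the case $1<p\le\frac{2n}{n+2}$. arXiv:2109.02595, 2021.

\bibitem{Di} E.~DiBenedetto, {\em Degenerate parabolic equations}. Springer, New York, 1993.

\bibitem{DF} E.~DiBenedetto and A.~Friedman, H\"older estimates for nonlinear degenerate parabolic systems. {\em J. Reine Angew. Math.}, 357:1--22, 1985.

\bibitem{DM} E.~DiBenedetto and J.~J.~Manfredi, On the higher integrability of the gradient of weak solutions of certain degenerate elliptic systems. {\em Amer. J. Math.}, 115:1107--1134, 1993.

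\bibitem{Iw} T.~Iwaniec, Projections onto gradient fields and $L^p$-estimates for degenerated elliptic operators. {\em Studia Math.}, 75:293--312, 1983.

\bibitem{KL} J.~Kinnunen and J.~L.~Lewis, Higher integrability for parabolic systems of $p$-Laplacian type. {\em Duke Math. J.}, 102:253--271, 2000.

\bibitem{KZ} J.~Kinnunen and S.~Zhou, A local estimate for nonlinear equations with discontinuous coefficients. {\em Comm. Partial Differential Equations}, 24:2043--2068, 1999.

\bibitem{Li} J.-L.~Lions, {\em Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, Paris, 1969.

\bibitem{Ng} T.~Nguyen, Interior Calder\'on-Zygmund estimates for solutions to general parabolic equations of $p$-Laplacian type. arXiv:1709.02847, 2017.

\bibitem{Sh} R.~E.~Showalter, {\em Monotone operators in Banach space and nonlinear partial differential equations}. Amer. Math. Soc., Providence, 1997.

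\end{thebibliography}

\end{document}
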